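\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vfi}{\varphi}
\newcommand{\de}{\Delta}
\newcommand{\la}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Nh}{\hat{N}}
\newcommand{\Wh}{\hat{W}}
\newcommand{\Jh}{\hat{J}}
\newcommand{\Sh}{\hat{S}}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\lah}{\hat{\Lambda}}
\newcommand{\vfih}{\hat{\varphi}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
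\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large\bf A short proof of the cocycle bicrossed product theorem for locally compact quantum groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent S.~Vaes and L.~Vainerman proved that a cocycle bicrossed product of locally compact
quantum groups is a locally compact quantum group, and that the quantum groups so obtained are
exactly the cleft extensions. We give a short proof of both statements in full generality. It
rests on a closed formula for the GNS-map of a cleft action and on a form of the matching
conditions that can be read in both directions.
\end{abstract}

\section*{Introduction}

G.I.~Kac \cite{Kac} described the extensions built from two finite groups by means of two
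compatible actions and two compatible cocycles. The corresponding construction for Hopf algebras
was developed by S.~Majid \cite{Maj}, and one for multiplicative unitaries by S.~Baaj and
G.~Skandalis \cite{BS}. For locally compact (l.c.) quantum groups \cite{KV1,KV2}, the general
result is due to S.~Vaes and L.~Vainerman. Every cocycle matching of two l.c.\ quantum groups
gives a l.c.\ quantum group (\cite{VV}, Theorem~2.13), and these bicrossed products are precisely
the cleft extensions (\cite{VV}, Proposition~3.4 and Theorem~3.5). Later work, such as
\cite{BV,Vai,GHN}, takes the construction from \cite{VV}, and we know of no other proof in this
generality.

The proof in \cite{VV} first stabilizes cocycle actions, in order to import from \cite{V} the
GNS-construction of dual weights and the canonical unitary implementation. Left invariance is then
checked on a special core. The converse uses, in addition, M.~Enock's correspondence for coideals
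\cite{Eno}. It obtains the matching from two unitary implementations and goes through the
compatibility computations a second time. We replace all of this by three observations.
\begin{itemize}
\item If an action $\te$ has a cleaving unitary $X$, then $z\mapsto X^*(\lah_1\ot\io)\te(z)$ is a
GNS-map for its operator valued weight. This formula gives the left Haar weight and the
multiplicative unitary, both for a bicrossed product and for an arbitrary cleft extension.
\item Write the multiplicative unitary as a product $AB$ of two factors. Then the three matching
conditions are \emph{equivalent} to the statements that the two embeddings preserve the
comultiplications and that $AB$ satisfies the pentagonal equation. So one computation serves for
the theorem and its converse.
\item For a cleft extension, the second action and its cocycle can be read off from the formula
for the multiplicative unitary. Exactness of the dual sequence is never needed.
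\end{itemize}

Several ideas are borrowed. The definitions, the choice of the left Haar weight and the map
$z\mapsto X^*\te(z)X$ come from \cite{VV}. So does the idea of getting the right Haar weight from
the two left ones, which is modelled on \cite{KV1}; we reprove that step in condensed form in
Proposition~\ref{antipode}. Our GNS-map is an operator version of the normal basis map of Y.~Doi
and M.~Takeuchi \cite{DT}, and $(\lah_1\ot\io)\te$ is a form of the Galois map studied by
K.~De~Commer \cite{DC}. For matched pairs of groups, cocycles were related to the pentagonal
equation in \cite{BS}, in \cite{VV}, Subsection~4.4, and in \cite{BSV}.

The Preliminaries list everything that we use without proof: the basic theory of weights and of
l.c.\ quantum groups, and two facts on ordinary actions. No result of \cite{VV} is assumed.
Section~1 treats cleft actions. Section~2 constructs the bicrossed product (Theorem~\ref{main}),
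and Section~3 proves the correspondence with cleft extensions (Proposition~\ref{forward} and
Theorem~\ref{converse}).

\section*{Preliminaries}

Tensor products are those of Hilbert spaces or of von Neumann algebras, with flips $\Sigma$ and
$\si$, and we use leg numbering. Homomorphisms are normal, unital and $*$-preserving. Inner
products are linear in the first variable. For normal semifinite faithful (n.s.f.) weights and
operator valued weights we refer to \cite{Stra}. For such a weight $T$, the left ideal of all $z$
with $T(z^*z)$ bounded is denoted by $\cN_T$. GNS-maps are closed for the $\si$-strong$^*$ and norm
topologies, and cores refer to these topologies.

\medskip\noindent{\bf Columns.}
For a Hilbert space $E$ and a von Neumann algebra $L$, we write $E\ot L$ for the space
$B(\C,E)\ot L$ of bounded columns over $L$. Let $\vfi$ be a n.s.f.\ weight on $N$ with
GNS-construction $(H,\io,\la)$, and let $x\in N\ot L$. Then $(\vfi\ot\io)(x^*x)$ is bounded if and
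only if all slices $(\io\ot\om)(x)$, $\om\in L_*$, lie in $\cN_\vfi$ and there is a column
$(\la\ot\io)(x)\in H\ot L$ with slices $\la\bigl((\io\ot\om)(x)\bigr)$. In that case, for
$a\in N\ot L$,
\begin{equation}\tag{P1}\label{P1}
(\la\ot\io)(x)^*\,(\la\ot\io)(x)=(\vfi\ot\io)(x^*x),\qquad (\la\ot\io)(ax)=a\,(\la\ot\io)(x).
\end{equation}
These standard facts follow from Parseval's identity and the closedness of $\la$; see \cite{KV1},
Section~1. The description by slices shows that $\la\ot\io$ commutes with homomorphisms, slice maps
and right multiplications applied to $L$. All this holds equally for columns $x\in E\ot N\ot L$,
with $a\in B(E)\ot N\ot L$ and with $\la$ applied to each entry (use the weight
$\operatorname{Tr}\ot\vfi$).

\medskip\noindent{\bf Quantum groups} \cite{KV1,KV2}.
A l.c.\ quantum group is a von Neumann algebra $M$ with a coassociative homomorphism
$\de:M\to M\ot M$ admitting a left invariant and a right invariant n.s.f.\ weight. The left
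invariant weight $\vfi$ is unique up to a scalar. Fix a GNS-construction $(H,\io,\la)$ and put
$\de\op=\si\de$. The multiplicative unitary $W$ and its dual $\Wh=\Sigma W^*\Sigma$ are determined
by the first of the formulas
\begin{equation}\tag{P2}\label{P2}
(\la\ot\io)\de\op(x)=\Wh(\la(x)\ot 1),\qquad (\lah\ot\io)\deh\op(y)=W(\lah(y)\ot 1),
\end{equation}
where $x\in\cN_\vfi$. Both satisfy the pentagonal equation $W_{12}W_{13}W_{23}=W_{23}W_{12}$. The
first leg of $W$, meaning the set of slices $(\io\ot\om)(W)$, generates $M$. The second leg
generates the dual $\Mh$, and
\begin{gather*}
\de(x)=W^*(1\ot x)W,\qquad \de\op(x)=\Wh(x\ot1)\Wh^*,\qquad \deh\op(y)=W(y\ot 1)W^*,\\
(\de\ot\io)(W)=W_{13}W_{23},\qquad (\io\ot\de\op)(\Wh)=\Wh_{12}\Wh_{13},\qquad
(\io\ot\deh\op)(W)=W_{12}W_{13}.
\end{gather*}
The right regular unitary $Z\in\Mh'\ot M$ satisfies $\de(x)=Z(x\ot 1)Z^*$.

Let $\cI$ be the space of $\om\in M_*$ for which there is a vector $\xi(\om)$ with
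$\om(x^*)=\langle\xi(\om),\la(x)\rangle$ on $\cN_\vfi$. Then $\cI$ is dense in $M_*$ and $\xi(\cI)$
is dense in $H$. Clearly $\xi(x\om)=x\,\xi(\om)$ for $x\in M$, where $(x\om)(a)=\om(ax)$. The left
Haar weight $\vfih$ of $(\Mh,\deh)$ has a GNS-map with $\lah\bigl((\om\ot\io)(W)\bigr)=\xi(\om)$
for $\om\in\cI$. It satisfies the second formula of \eqref{P2} for $y\in\cN_{\vfih}$.

\medskip\noindent{\bf Actions.}
An action of $(M,\de)$ on $N$ is a faithful homomorphism $\kappa:N\to M\ot N$ with
$(\io\ot\kappa)\kappa=(\de\ot\io)\kappa$. Its fixed point algebra is
$N^\kappa=\{z\mid\kappa(z)=1\ot z\}$. We need two facts.
\begin{itemize}
\item[(P3)] If $\psi$ is the right Haar weight, then $(\psi\ot\io)\kappa$ is a normal faithful
operator valued weight from $N$ to $N^\kappa$ (\cite{V}, Proposition~1.3).
\item[(P4)] The slices $(\om\ot\io)\kappa(z)$ generate $N$. Indeed, $\kappa(N)$ and $B(H)\ot1$
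generate $B(H)\ot N$ (\cite{V}, Theorem~2.6). This applies in particular to $\kappa=\de$ and to
$\kappa=\de\op$.
\end{itemize}

From now on we fix l.c.\ quantum groups $(M_1,\de_1)$ and $(M_2,\de_2)$. The objects attached to
them carry the indices $1$ and $2$, and $H=H_1\ot H_2$.

\section{Cleft actions and their dual weights}

\subsection{The GNS-construction}

\begin{definition}\label{cleft}
An action $\te$ of $(\Mh_1,\deh_1\op)$ on a von Neumann algebra $N$ is \emph{cleft} if there is a
unitary $X\in M_1\ot N$, called a cleaving unitary, such that
\begin{equation}\label{cleave}
(\io\ot\te)(X)=W_{1,12}\,X_{13}.
\end{equation}
\end{definition}

In \cite{VV}, Definition~1.23, this notion is phrased in terms of a complete contraction
$M_{1*}\to N$. Such maps are exactly the maps $\om\mapsto(\om\ot\io)(X)$ with $X$ a contraction in
$M_1\ot N$. On vector functionals, the conditions imposed there are the matrix entries of
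\eqref{cleave} and of $X^*X=XX^*=1$. So the two definitions say the same thing, as is also noted in
\cite{VV}.

In this section we fix $\te$, $X$ and an isomorphism $\rho:M_2\to N^\te$. By (P3),
$T=(\vfih_1\ot\io)\te$ is a normal faithful operator valued weight from $N$ to $N^\te$. The
\emph{dual weight} is $\vfi=\vfi_2\,\rho^{-1}\,T$. We put
$$G(z)=(\lah_1\ot\io)\te(z)\in H_1\ot N\quad\text{for } z\in\cN_T,\qquad \cD=\cN_T\cap\cN_\vfi.$$

\begin{proposition}\label{GNS}
The formulas
\begin{equation}\label{Phi}
(\io\ot\rho)\Phi(z)=X^*\te(z)X,\qquad (\io\ot\rho)k(z)=X^*G(z)
\end{equation}
define a faithful homomorphism $\Phi:N\to B(H_1)\ot M_2$ and a linear map $k:\cN_T\to H_1\ot M_2$.
The weight $\vfi$ is n.s.f. It has a GNS-construction $(H,\Phi,\la)$ such that $\cD$ is a core and
$\la(z)=(\io\ot\la_2)k(z)$ for $z\in\cD$. In particular,
\begin{equation}\label{standard}
\la\bigl((\om\ot\io)(X)\,\rho(y)\bigr)=\xi_1(\om)\ot\la_2(y)\qquad(\om\in\cI_1,\ y\in\cN_{\vfi_2}).
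\end{equation}
\end{proposition}

\begin{proof}
Since $\te$ is an action, the formula for $\deh_1\op$ and \eqref{P2} give
$$(\io\ot\te)\te(z)=W_{1,12}\,\te(z)_{13}\,W_{1,12}^*,\qquad (\io\ot\te)G(z)=W_{1,12}\,G(z)_{13}.$$
By \eqref{cleave}, both right hand sides in \eqref{Phi} are therefore fixed by $\io\ot\te$. So
$\Phi$ and $k$ are well defined. By \eqref{P1}, for $a\in N$ and $y\in M_2$,
\begin{equation}\label{module}
k(z)^*k(z)=\rho^{-1}T(z^*z),\qquad k\bigl(az\rho(y)\bigr)=\Phi(a)\,k(z)\,y.
\end{equation}

Let $\om\in\cI_1$ and $z=(\om\ot\io)(X)$. For $\nu\in N_*$ and $x=(\io\ot\nu)(X)$,
Eq.~\eqref{cleave} gives $(\io\ot\nu)\te(z)=(x\om\ot\io)(W_1)$. The image of this element under
$\lah_1$ is $x\,\xi_1(\om)$. Hence $z\in\cN_T$ and $G(z)=X(\xi_1(\om)\ot1)$, that is,
\begin{equation}\label{kX}
k\bigl((\om\ot\io)(X)\bigr)=\xi_1(\om)\ot 1.
\end{equation}
The $\si$-weak closure of $\cN_T$ is $Ne$ for some projection $e$. It contains all slices of $X$,
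so $X(1\ot(1-e))=0$ and $e=1$. Thus $T$ is semifinite and $\vfi$ is n.s.f.

Let $z\in\cN_\vfi$. The element $h=\rho^{-1}T(z^*z)$ of the extended positive part of $M_2$ has
$\vfi_2(h)<\infty$. So it has no infinite part, and its spectral projections $p_n$ for $[0,n]$
increase to $1$. The elements $z_n=z\rho(p_n)$ lie in $\cD$ and converge to $z$, and
$$\vfi\bigl((z-z_n)^*(z-z_n)\bigr)=\vfi_2(h)-\vfi_2(hp_n)\to0.$$
Hence $\cD$ is a core for any GNS-map of $\vfi$.

By \eqref{module}, the map $z\mapsto(\io\ot\la_2)k(z)$ on $\cD$ is isometric for the norm
$\vfi(z^*z)^{1/2}$ and intertwines left multiplication with $\Phi$. By \eqref{module} and
\eqref{kX} it satisfies \eqref{standard}, so its range is dense in $H$. It therefore identifies the
GNS-space of $\vfi$ with $H$.
\end{proof}

Two GNS-maps for $\vfi$ differ by a unitary, and the vectors in \eqref{standard} are total. So
\eqref{standard} determines $\la$ among the GNS-maps of $\vfi$ with values in $H$.

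\subsection{Left invariance}

\begin{proposition}\label{invariance}
Let $\Ga:N\to N\ot N$ be a homomorphism such that
\begin{equation}\label{hyp}
\Ga\rho=(\rho\ot\rho)\de_2,\qquad (\te\ot\io)\Ga\op=(\io\ot\Ga\op)\te.
\end{equation}
Then there is a unique unitary $C\in M_1\ot M_2\ot N$ with
\begin{equation}\label{C}
(\io\ot\Ga\op)(X)=X_{12}\,(\io\ot\rho\ot\io)(C).
\end{equation}
The weight $\vfi$ is left invariant, and for all $z\in\cN_\vfi$,
\begin{equation}\label{Omega}
(\la\ot\io)\Ga\op(z)=\Omega\,(\la(z)\ot1),\qquad\text{where}\quad
\Omega=C\,\bigl(1\ot(\io\ot\rho)(\Wh_2)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Apply $\te$ to the second leg of $X_{12}$ and of $(\io\ot\Ga\op)(X)$. By \eqref{cleave} and
\eqref{hyp}, both are multiplied on the left by $W_{1,12}$. So $X_{12}^*(\io\ot\Ga\op)(X)$ lies in
$M_1\ot N^\te\ot N$, which defines $C$.

Let $z\in\cD$ and $\om\in N_*$, and put $z_\om=(\io\ot\om)\Ga\op(z)$. By \eqref{hyp}, $\te(z_\om)$
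is obtained by applying $(\io\ot\om)\Ga\op$ to the second leg of $\te(z)$. So $z_\om\in\cN_T$, and
$G(z_\om)$ is the slice by $\om$ of
$$(\io\ot\Ga\op)G(z)=(\io\ot\Ga\op)\bigl(X\,(\io\ot\rho)k(z)\bigr)=X_{12}\,(\io\ot\rho\ot\io)(Cd),$$
where $d=\bigl(\io\ot(\io\ot\rho)\de_2\op\bigr)k(z)$. This means that
$k(z_\om)=(\io\ot\io\ot\om)(Cd)$. Applying \eqref{P2} for $M_2$ to the entries of $k(z)$, we get
$$(\io\ot\la_2\ot\io)(d)=\bigl(1\ot(\io\ot\rho)(\Wh_2)\bigr)(\la(z)\ot1).$$
Now \eqref{P1} shows that $z_\om\in\cD$ and $\la(z_\om)=(\io\ot\om)(\Omega)\la(z)$. Since $\cD$ is
a core, \eqref{Omega} follows for all $z\in\cN_\vfi$. As $\Omega$ is unitary, \eqref{P1} then gives
$(\vfi\ot\io)\Ga\op(z^*z)=\vfi(z^*z)1$, which is left invariance.
\end{proof}

\section{Cocycle bicrossed products}

\subsection{Cocycle matchings and the pentagonal equation}

The next two definitions are those of \cite{VV}, Section~2. Throughout, $x$ ranges over $M_1$ and
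$y$ over $M_2$.

\begin{definition}\label{matching}
Let $\tau$ be a faithful homomorphism of $M_1\ot M_2$ into itself, and put $\al(y)=\tau(1\ot y)$
and $\be(x)=\tau(x\ot1)$. Let $\cU\in M_1\ot M_1\ot M_2$ and $\cV\in M_1\ot M_2\ot M_2$ be
unitaries. The triple $(\tau,\cU,\cV)$ is a \emph{cocycle matching} if it satisfies the cocycle
action conditions
\begin{align}
(\io\ot\al)\al(y)&=\cU\,(\de_1\ot\io)\al(y)\,\cU^*,\tag{A1}\\
(\io\ot\io\ot\al)(\cU)\,(\de_1\ot\io\ot\io)(\cU)&=(1\ot\cU)\,(\io\ot\de_1\ot\io)(\cU),\tag{A2}\\
(\be\ot\io)\be(x)&=\cV\,(\io\ot\de_2\op)\be(x)\,\cV^*,\tag{B1}\\
(\be\ot\io\ot\io)(\cV)\,(\io\ot\io\ot\de_2\op)(\cV)&=(\cV\ot1)\,(\io\ot\de_2\op\ot\io)(\cV),\tag{B2}
\end{align}
and the matching conditions
\begin{align}
\tau_{23}\si_{23}(\be\ot\io)\de_1(x)&=\cU\,(\de_1\ot\io)\be(x)\,\cU^*,\tag{M1}\\
\tau_{13}(\al\ot\io)\de_2(y)&=\cV_{132}\,(\io\ot\de_2)\al(y)\,\cV_{132}^*,\tag{M2}\\
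(\de_1\ot\io\ot\io)(\cV)\,(\io\ot\io\ot\de_2\op)(\cU^*)&=(\cU^*\ot1)\,(\io\ot\tau\si\ot\io)(Q)\,(1\ot\cV),\tag{M3}
\end{align}
where $Q=(\be\ot\io\ot\io)(\cU^*)\,(\io\ot\io\ot\al)(\cV)$.
\end{definition}

\begin{definition}\label{product}
Define the unitaries
\begin{gather*}
X=(W_1\ot1)\,\cU^*\in M_1\ot B(H),\qquad Y=\cV\,(1\ot\Wh_2)\in B(H)\ot M_2,\\
A=(\be\ot\io)(X),\qquad B=(\io\ot\al)(Y),\qquad \Wh=AB,\qquad W=\Sigma\Wh^*\Sigma.
\end{gather*}
Let $M\subset B(H_1)\ot M_2$ be generated by $\al(M_2)$ and the slices $(\om\ot\io)(X)$. Let
$\Mh\subset M_1\ot B(H_2)$ be generated by $\be(M_1)$ and the slices $(\io\ot\om)(Y)$. Put
$\de(z)=W^*(1\ot z)W$ on $M$ and $\deh(z)=\Wh^*(1\ot z)\Wh$ on $\Mh$. The pair $(M,\de)$ is the
\emph{cocycle bicrossed product}.
\end{definition}

For these unitaries, $H$ counts as a single leg. We also use the following unitaries on
$H\ot H\ot H$:
$$U=(\be\ot\be\ot\al)(\cU),\qquad V=(\be\ot\al\ot\al)(\cV).$$
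All these formulas make sense for any unitaries $\cU,\cV$ and any faithful homomorphisms $\al,\be$
into $M_1\ot M_2$. The next lemma holds in that generality.

\begin{lemma}\label{rewrite}
The conditions {\rm(A1), (A2), (B1), (B2)} are equivalent, respectively, to
\begin{align}
X^*(1\ot\al(y))X&=(\io\ot\al)\al(y),\tag{a1}\\
(\de_1\ot\io)(X)&=X_{13}X_{23}\,(\io\ot\io\ot\al)(\cU),\tag{a2}\\
Y(\be(x)\ot1)Y^*&=(\be\ot\io)\be(x),\tag{b1}\\
Y_{12}Y_{13}&=(\be\ot\io\ot\io)(\cV)\,(\io\ot\de_2\op)(Y).\tag{b2}
\end{align}
\end{lemma}

\begin{proof}
As $W_1$ implements $\de_1$ and $\Wh_2$ implements $\de_2\op$, we have for $a\in M_1\ot M_2$
\begin{equation}\label{implement}
X^*(1\ot a)X=\cU\,(\de_1\ot\io)(a)\,\cU^*,\qquad Y(a\ot1)Y^*=\cV\,(\io\ot\de_2\op)(a)\,\cV^*.
\end{equation}
This settles (a1) and (b1). For the same reason,
\begin{align*}
X_{13}X_{23}&=\bigl((\de_1\ot\io)(W_1)\ot1\bigr)\,(\io\ot\de_1\ot\io)(\cU^*)\,(1\ot\cU^*),\\
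Y_{12}Y_{13}&=(\cV\ot1)\,(\io\ot\de_2\op\ot\io)(\cV)\,\bigl(1\ot(\io\ot\de_2\op)(\Wh_2)\bigr).
\end{align*}
Substituting these in (a2) and (b2) and cancelling $W_1$ and $\Wh_2$ gives (A2) and (B2).
\end{proof}

\begin{proposition}\label{pentagon}
Let $(\tau,\cU,\cV)$ satisfy {\rm(A1), (A2), (B1), (B2)}. Then {\rm(M1)} and {\rm(M2)} are
equivalent, respectively, to
\begin{align}
\Wh^*(1\ot\be(x))\Wh&=(\be\ot\be)\de_1(x),\tag{m1}\\
\Wh(\al(y)\ot1)\Wh^*&=(\al\ot\al)\de_2\op(y).\tag{m2}
\end{align}
If both hold, then {\rm(M3)} is equivalent to the pentagonal equation for $\Wh$.
\end{proposition}

\begin{proof}
The algebras $\al(M_2)$ and $\be(M_1)$ commute. So $B$ commutes with $1\ot\be(M_1)$, $A$ commutes
with $\al(M_2)\ot1$, and $B_{12}$ commutes with $A_{23}$. Put $\tau'=\tau\si$, so that
$\tau'(y\ot x)=\al(y)\be(x)$. On elementary tensors, (b1) and (a1) give
\begin{equation}\label{conj}
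\begin{aligned}
B\,(\be\ot\be)(a)\,B^*&=(\be\ot\tau')(\be\ot\io)(a)&&\text{for } a\in M_1\ot M_1,\\
A^*\,(\al\ot\al)(b)\,A&=(\tau'\ot\al)(\io\ot\al)(b)&&\text{for } b\in M_2\ot M_2.
\end{aligned}
\end{equation}
By \eqref{implement}, and after flipping the last two legs in (M2), the conditions (M1) and (M2)
read
$$X^*(1\ot\be(x))X=(\io\ot\tau')(\be\ot\io)\de_1(x),\qquad
Y(\al(y)\ot1)Y^*=(\tau'\ot\io)(\io\ot\al)\de_2\op(y).$$
Apply the faithful maps $\be\ot\io$ and $\io\ot\al$, respectively. By \eqref{conj} we get
$$A^*(1\ot\be(x))A=B\,(\be\ot\be)\de_1(x)\,B^*,\qquad
B(\al(y)\ot1)B^*=A^*\,(\al\ot\al)\de_2\op(y)\,A,$$
and these are (m1) and (m2).

Next, moving $W_1$ and $\Wh_2$ past the cocycles, we find on $H_1\ot H\ot H_2$ that
$$X_{12}^*Y_{23}X_{12}Y_{23}^*=(\cU\ot1)\,(\de_1\ot\io\ot\io)(\cV)\,(\io\ot\io\ot\de_2\op)(\cU^*)\,(1\ot\cV^*).$$
So (M3) says that this commutator equals $(\io\ot\tau'\ot\io)(Q)$. Apply $\be\ot\io\ot\al$ and put
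$D=A_{12}^*B_{23}A_{12}B_{23}^*$. By \eqref{conj}, (M3) is equivalent to
\begin{equation}\label{commutator}
D=(B_{12}U^*B_{12}^*)\,(A_{23}^*VA_{23}).
\end{equation}
Now assume (m1) and (m2). Together with (a2) and (b2), they give
$$\Wh_{12}^*A_{23}\Wh_{12}=A_{13}A_{23}U,\qquad \Wh_{23}B_{12}\Wh_{23}^*=V^*B_{12}B_{13}.$$
Therefore
\begin{align*}
\Wh_{12}^*\Wh_{23}\Wh_{12}\Wh_{23}^*
&=(\Wh_{12}^*A_{23})\,B_{23}A_{12}\,(B_{12}\Wh_{23}^*)\\
&=A_{13}\,\bigl(A_{23}UB_{12}^*\;D\;A_{23}^*V^*B_{12}\bigr)\,B_{13}.
\end{align*}
The pentagonal equation says that the left hand side is $A_{13}B_{13}$, that is, that the bracket
in the last line is $1$. Since $A_{23}$ and $B_{12}$ commute, this is \eqref{commutator}.
\end{proof}

This makes the symmetry of the construction visible. Interchange the two quantum groups and
consider the triple $(\si\tau\si,\cV_{321},\cU_{321})$. Its unitaries $X$ and $Y$ are $Y^*$ and
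$X^*$ with all legs reversed. After identifying $H_2\ot H_1$ with $H$, the passage to this triple
therefore interchanges
\begin{equation}\label{symmetry}
\al\leftrightarrow\be,\qquad W\leftrightarrow\Wh,\qquad (M,\de)\leftrightarrow(\Mh,\deh).
\end{equation}
It also interchanges (A1), (A2) with (B1), (B2), and (m1) with (m2), and it preserves the
pentagonal equation. So the new triple is a cocycle matching whenever the old one is.

\subsection{The Haar weights}

In this subsection we fix a cocycle matching $(\tau,\cU,\cV)$. By (m1) and (m2),
\begin{equation}\label{morphisms}
\de\al=(\al\ot\al)\de_2,\qquad \deh\be=(\be\ot\be)\de_1.
\end{equation}

\begin{lemma}\label{legs}
The second leg of $\Wh$ generates $M$ and its first leg generates $\Mh$. The maps $\de$ and $\deh$
are coassociative comultiplications on $M$ and $\Mh$.
\end{lemma}

\begin{proof}
Let $M_0\subset M$ be generated by the second leg of $\Wh$. By (m2),
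$(\al\ot\al)\de_2\op(y)\in B(H)\ot M_0$, so $\al(M_2)\subset M_0$ by (P4). Then $A=\Wh B^*$ lies in
$B(H)\ot M_0$. As $\be$ is faithful, $X\in M_1\ot M_0$, and so $M_0=M$. The pentagonal equation
reads $(\io\ot\de\op)(\Wh)=\Wh_{12}\Wh_{13}$. Hence $\de(M)\subset M\ot M$ and $\de$ is
coassociative. The statements on $\Mh$ follow by \eqref{symmetry}.
\end{proof}

\begin{lemma}\label{dual}
The formula $\te(z)=X\,(\io\ot\al)(z)\,X^*$ defines an action of $(\Mh_1,\deh_1\op)$ on $M$, the
dual action. It has $X$ as a cleaving unitary, $M^\te=\al(M_2)$, and
\begin{equation}\label{thetaW}
(\io\ot\te)(\Wh)=(\be\ot\io)(W_1)_{12}\,\Wh_{13}.
\end{equation}
\end{lemma}

\begin{proof}
Put $P=\al(M_2)$. By (a1), $\te(p)=1\ot p$ for $p\in P$. Since
$X_{23}W_{1,12}=W_{1,12}(\de_1\ot\io)(X)$, condition (a2) gives
$$(\io\ot\te)(X)=X_{23}\,W_{1,12}\,(\io\ot\io\ot\al)(\cU^*)\,X_{23}^*=W_{1,12}X_{13}.$$
These two formulas show, on generators, that $\te(M)\subset\Mh_1\ot M$ and that $\te$ is an action.
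They also give \eqref{thetaW}.

It remains to prove that $M^\te\subset P$. For $q$ in the commutant $P'\subset B(H)$, put
$\kappa(q)=X(1\ot q)X^*$. This operator commutes with $X(B(H_1)\ot P)X^*$, which contains $\te(M)$
and hence $1\ot M^\te$. So
$$\kappa(P')\subset M_1\ot(M^\te)'\subset M_1\ot P'.$$
By (a2), $(\de_1\op\ot\io)(X)$ equals $X_{23}X_{13}$ times a unitary of $M_1\ot M_1\ot P$, and this
unitary commutes with $1\ot1\ot q$. Thus $\kappa$ is an ordinary action of $(M_1,\de_1\op)$ on
$P'$. By (P4), $P'\subset(M^\te)'$, which means that $M^\te\subset P$.
\end{proof}

We can now apply Section~1 with $N=M$ and $\rho=\al$. By the definition of $\te$, the
representation $\Phi$ is the identity. We obtain the dual weight $\vfi$ on $M$ and its
GNS-construction $(H,\io,\la)$. By \eqref{standard}, these are the weight and the GNS-construction
of \cite{VV}, Definition~2.7. By \eqref{symmetry}, we also have a n.s.f.\ weight $\vfih$ on $\Mh$
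with GNS-construction $(H,\io,\lah)$.

\begin{proposition}\label{left}
The weights $\vfi$ and $\vfih$ are left invariant, and for $z$ in $\cN_\vfi$, respectively in
$\cN_{\vfih}$,
\begin{equation}\label{regular}
(\la\ot\io)\de\op(z)=\Wh(\la(z)\ot1),\qquad (\lah\ot\io)\deh\op(z)=W(\lah(z)\ot1).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{thetaW}, the maps $(\te\ot\io)\de\op$ and $(\io\ot\de\op)\te$, applied to the second leg
of $\Wh$, both give $(\be\ot\io)(W_1)_{12}\Wh_{13}\Wh_{14}$. So they are equal, and with
\eqref{morphisms} we see that Proposition~\ref{invariance} applies. We have to show that
$\Omega=\Wh$.

Applying $\be$ to the first leg of \eqref{C} gives
$(\io\ot\de\op)(A)=A_{12}\,(\be\ot\al\ot\io)(C)$. We insert this in
$(\io\ot\de\op)(AB)=A_{12}B_{12}A_{13}B_{13}$ and obtain
\begin{equation}\label{key}
(\be\ot\al\ot\io)(C)\;(\io\ot\de\op)(B)=(B_{12}A_{13}B_{12}^*)\;B_{12}B_{13}.
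\end{equation}
By (b1) and (b2), the right hand side is $(\be\ot\al\ot\io)(A)\,V\,(\io\ot\de\op)(B)$. Hence
$C=A\,(\io\ot\io\ot\al)(\cV)$ and $\Omega=AB$. The statements on $\vfih$ follow by
\eqref{symmetry}.
\end{proof}

Let $S=J\nabla^{1/2}$ be the closure of $\la(z)\mapsto\la(z^*)$, and define
$\Sh=\Jh\hat\nabla^{1/2}$ in the same way from $\lah$.

\begin{proposition}\label{antipode}
The formula $R(z)=\Jh z^*\Jh$ defines an anti-automorphism of $M$ with $(R\ot R)\de=\de\op R$.
\end{proposition}

\begin{proof}
Slice \eqref{regular} for $z$ and $z^*$ both square integrable. For $\om\in B(H)_*$, this gives
$$(\om\ot\io)(W^*)\,S\subset S\,(\bar\om\ot\io)(W^*),\qquad
(\io\ot\om)(W)\,\Sh\subset\Sh\,(\io\ot\bar\om)(W).$$
Take vectors $\zeta,\eta,\mu,\nu$ in the domains of $\Sh,\Sh^*,S,S^*$, respectively. Using the
second inclusion and then the first, with vector functionals, we get
\begin{align*}
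\langle W(\Sh\zeta\ot S\mu),\eta\ot\nu\rangle
&=\langle W^*(\Sh^*\eta\ot S\mu),\zeta\ot\nu\rangle\\
&=\langle \Sh^*\eta\ot S^*\nu,W^*(\zeta\ot\mu)\rangle.
\end{align*}
Let $F=\Sh\ot S=(\Jh\ot J)(\hat\nabla\ot\nabla)^{1/2}$. The vectors $\zeta\ot\mu$ span a core for
$F$, and the vectors $\eta\ot\nu$ span a core for $F^*$. So $WF\subset FW^*$. Since $F^{-1}=F$,
taking inverses gives the opposite inclusion, and thus $WFW=F$. By uniqueness of the polar
decomposition,
$$W(\Jh\ot J)W=\Jh\ot J.$$
Regard $R$ and $\hat R(a)=Ja^*J$ as involutive anti-automorphisms of $B(H)$. The last formula says
that $(R\ot\hat R)(W)=W$. So $R(M)=M$ by Lemma~\ref{legs}. Applying $R\ot R\ot\hat R$ to
$(\de\ot\io)(W)=W_{13}W_{23}$, we find
$$\bigl((R\ot R)\de\ot\hat R\bigr)(W)=W_{23}W_{13}=(\de\op\ot\io)(W)=(\de\op R\ot\hat R)(W).$$
Since the first leg of $W$ generates $M$, this finishes the proof.
\end{proof}

\begin{theorem}[Vaes--Vainerman]\label{main}
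For every cocycle matching, $(M,\de)$ is a l.c.\ quantum group. The dual weight $\vfi$ is a left
Haar weight, with GNS-construction $(H,\io,\la)$ and multiplicative unitary $W$. The dual l.c.\
quantum group is $(\Mh,\deh)$.
\end{theorem}

\begin{proof}
The n.s.f.\ weight $\vfi$ is left invariant by Proposition~\ref{left}. So the n.s.f.\ weight
$\vfi R$ is right invariant by Proposition~\ref{antipode}. Comparing \eqref{regular} with
\eqref{P2} identifies the multiplicative unitary, and Lemma~\ref{legs} then identifies the dual.
\end{proof}

\section{Cleft extensions}

\subsection{Bicrossed products are cleft extensions}

\begin{definition}\label{extension}
Let $(N,\Ga)$ be a l.c.\ quantum group with multiplicative unitary $\cW$ and dual $(\Nh,\hat\Ga)$.
Let $\rho:M_2\to N$ and $\ga:M_1\to\Nh$ be faithful homomorphisms with
$$\Ga\rho=(\rho\ot\rho)\de_2,\qquad \hat\Ga\ga=(\ga\ot\ga)\de_1.$$
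We say that $(N,\Ga,\rho,\ga)$ is an \emph{extension} of $(M_2,\de_2)$ by $(\Mh_1,\deh_1)$ if there
is an action $\te$ of $(\Mh_1,\deh_1\op)$ on $N$ with
\begin{equation}\label{ext}
(\io\ot\te)(\hat\cW)=(\ga\ot\io)(W_1)_{12}\,\hat\cW_{13}\qquad\text{and}\qquad N^\te=\rho(M_2).
\end{equation}
The extension is \emph{cleft} if $\te$ is cleft.
\end{definition}

The first formula in \eqref{ext} determines $\te$. It describes the usual action associated with
the morphism $\ga$, so this is the notion of \cite{VV}, Definitions~3.2 and~3.3.

\begin{proposition}\label{forward}
For every cocycle matching, $(M,\de,\al,\be)$ is a cleft extension of $(M_2,\de_2)$ by
$(\Mh_1,\deh_1)$.
\end{proposition}

\begin{proof}
This is contained in Theorem~\ref{main}, Eq.~\eqref{morphisms} and Lemma~\ref{dual}.
\end{proof}

\subsection{Cleft extensions are bicrossed products}

\begin{theorem}[Vaes--Vainerman]\label{converse}
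Let $(N,\Ga,\rho,\ga)$ be a cleft extension of $(M_2,\de_2)$ by $(\Mh_1,\deh_1)$. There are a
cocycle matching $(\tau,\cU,\cV)$ and an isomorphism $\Phi$ of $(N,\Ga)$ onto its cocycle bicrossed
product $(M,\de)$ such that
$$\Phi\rho=\al\qquad\text{and}\qquad\hat\Phi\ga=\be.$$
Here $\hat\Phi:\Nh\to\Mh$ is the dual isomorphism, characterized by $(\Phi\ot\hat\Phi)(\cW)=W$.
\end{theorem}

\begin{proof}
{\bf 1. The passage to $H$.}
Let $X$ be a cleaving unitary. As in the proof of Proposition~\ref{left}, Eq.~\eqref{ext} implies
$(\te\ot\io)\Ga\op=(\io\ot\Ga\op)\te$. So Propositions~\ref{GNS} and~\ref{invariance} apply. They
give a left Haar weight of $(N,\Ga)$ with GNS-construction $(H,\Phi,\la)$. By uniqueness of the
left Haar weight and by \eqref{P2}, we have $\Phi=\Ad v$ for a unitary $v$ such that $v\ot v$
carries $\hat\cW$ to $(\io\ot\Phi)(\Omega)$.

We transport all the data by $v$, and write $\al,\be,\Wh$ for the images of $\rho,\ga,\hat\cW$.
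Thus $N\subset B(H_1)\ot M_2$ and
\begin{equation}\label{position}
(\io\ot\al)(z)=X^*\te(z)X\quad(z\in N),\qquad \Wh=C\,\bigl(1\ot(\io\ot\al)(\Wh_2)\bigr),
\end{equation}
where $C\in M_1\ot M_2\ot N$ is given by \eqref{C}. Put $w=(\be\ot\io)(W_1)$.

\medskip\noindent{\bf 2. The pair $(\al,\cU)$.}
Taking $z=\al(y)$ in \eqref{position} gives (a1). The left hand side of (a1) has its first leg in
$M_1$, so $\al(M_2)\subset M_1\ot M_2$. Put $\cU=X^*(W_1\ot1)$. By \eqref{position} and
\eqref{cleave},
$$(\io\ot\io\ot\al)(\cU)=X_{23}^*X_{13}^*\,W_{1,12}^*X_{23}W_{1,12}=X_{23}^*X_{13}^*\,(\de_1\ot\io)(X).$$
Hence $\cU\in M_1\ot M_1\ot M_2$, $X=(W_1\ot1)\cU^*$, and (a2) holds.

\medskip\noindent{\bf 3. The pair $(\be,\cV)$.}
Count $H$ as one leg. By \eqref{ext} and \eqref{position}, $(\io\ot\te)(C)=w_{12}C_{13}$. So the
first leg of $w$ lies in $M_1\ot M_2$, that is, $\be(M_1)\subset M_1\ot M_2$. The unitary
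$A=(\be\ot\io)(X)$ also satisfies $(\io\ot\te)(A)=w_{12}A_{13}$. Therefore $A^*C$ is fixed by
$\io\ot\te$, and
$$C=A\,(\io\ot\io\ot\al)(\cV)$$
for a unitary $\cV\in M_1\ot M_2\ot M_2$. With $Y$ and $B$ as in Definition~\ref{product}, we now
have $\Wh=AB$.

The derivation of \eqref{key} used only \eqref{C} and the pentagonal equation, so it is valid for
$\Ga$. It now reads
\begin{equation}\label{key2}
(\pi\ot\io)(X)\;\;V\,(\io\ot\Ga\op)(B)=(\pi'\ot\io)(X)\;\;B_{12}B_{13},
\end{equation}
where $\pi(x)=(\be\ot\al)\be(x)$ and $\pi'(x)=B(\be(x)\ot1)B^*$. The last legs of
$V(\io\ot\Ga\op)(B)$ and of $B_{12}B_{13}$ lie in $\al(M_2)=N^\te$. So applying $\te$ to the last
leg of \eqref{key2} multiplies the two sides on the left by $(\pi\ot\io)(W_1)$ and
$(\pi'\ot\io)(W_1)$, respectively. Hence $\pi=\pi'$, and then $V(\io\ot\Ga\op)(B)=B_{12}B_{13}$.
Since $\al$ is faithful and $\Ga\al=(\al\ot\al)\de_2$, these two equalities are (b1) and (b2).

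\medskip\noindent{\bf 4. The homomorphism $\tau$.}
From $\Ga\op(z)=\Wh(z\ot1)\Wh^*$ and \eqref{ext} we get
$$(\io\ot\te)\Ga\op(z)=w_{12}\,\Ga\op(z)_{13}\,w_{12}^*.$$
For $z=\al(y)$ the left hand side is $\Ga\op(z)_{13}$. So $\be(M_1)\ot1$ commutes with
$(\al\ot\al)\de_2\op(M_2)$. By (P4), $\be(M_1)$ commutes with $\al(M_2)$.

Put $u=(\al\ot\io)(W_2)$ and $\pi_0(a)=u^*(\be\ot\io)(a)u$ for $a\in M_1\ot M_2$. As $u$ commutes
with $\be(M_1)\ot1$,
$$\pi_0(x\ot y)=(\be(x)\ot1)\,(\al\ot\io)\de_2(y).$$
So $\pi_0$ is a faithful homomorphism into $B(H)\ot M_2$. The right regular unitary $Z\in\Nh'\ot N$
of $(N,\Ga)$ also commutes with $\be(M_1)\ot1$, whence
$$Z^*\,(\io\ot\al)\pi_0(x\ot y)\,Z=\be(x)\al(y)\ot1.$$
The left hand side is normal and faithful as a map on $M_1\ot M_2$. Thus
$\tau(x\ot y)=\be(x)\al(y)$ defines a faithful homomorphism of $M_1\ot M_2$ into itself.

\medskip\noindent{\bf 5. The matching conditions.}
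By steps 2 and 3 and Lemma~\ref{rewrite}, the triple $(\tau,\cU,\cV)$ satisfies (A1), (A2), (B1)
and (B2). The unitary $AB=\Wh$ satisfies the pentagonal equation. It satisfies (m1) and (m2)
because $\be$ and $\al$ preserve the comultiplications. By Proposition~\ref{pentagon},
$(\tau,\cU,\cV)$ is a cocycle matching. Its bicrossed product has the same multiplicative unitary
as $(N,\Ga)$, so the two quantum groups coincide, and so do their duals. Undoing the transport of
step~1, we see that $\Phi$ and $\hat\Phi$, the restrictions of $\Ad v$ to $N$ and $\Nh$, have the
required properties.
\end{proof}

\end{document}
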